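\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Ret}{\operatorname{Ret}}

\title{Abelian returns to prefixes and Sturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Puzynina and Zamboni, Sturmian words are the aperiodic
recurrent words all of whose factors have two or three abelian returns.
We find all aperiodic recurrent words in which this condition holds just
for the sufficiently long prefixes: they are the Sturmian words and the
members of two explicit families. It follows that Sturmian words can be
recognized from the factors starting at any two positions where the
letter changes, and that one such position is not enough. We also show
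that recurrence can be deleted from the theorem of Puzynina and Zamboni.
\end{abstract}

\section{Introduction}

An infinite word is Sturmian if it has exactly $n+1$ factors of length
$n$ for every $n$. Many other descriptions of these words are known, see
\cite{lothaire}. One of them uses the return words of Durand
\cite{durand}: Vuillon \cite{vuillon} showed that a recurrent word is
Sturmian exactly when every factor has two return words.

Puzynina and Zamboni \cite{pz11} found an abelian counterpart, in which
both the factor and its returns are taken up to a permutation of their
letters. They proved that an aperiodic recurrent word is Sturmian exactly
when every factor has two or three abelian returns. In the journal
version \cite{pz13}, ``aperiodic'' is replaced by ``binary'', and the
same is proved for semi-abelian returns. Abelian returns to
\emph{prefixes} were then studied by Rigo, Salimov and Vandomme
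\cite{rsv} and by Mas\'akov\'a and Pelantov\'a \cite{mp}, who described
the set of all such returns in a Sturmian word. Rotation words were
treated in \cite{rrs}. To our knowledge, the characterization itself has
not been strengthened since \cite{pz13}; see the survey
\cite[Section~7.4]{fp}.

In this paper we ask how much of the hypothesis is needed. It is natural
to expect that prefixes suffice, so that only one abelian class of each
length has to be tested. This turns out to be false, and our main result
is the complete list of exceptions. Each exception consists of blocks of
$0$'s of two lengths, arranged in Sturmian order and separated always by
$1$ or always by $11$, and its first block is cut at a prescribed place.
The list yields a characterization without exceptions in which two
classes of each length are tested. Our second result is that the theorem
of \cite{pz11} remains true for words that are not assumed to be
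recurrent. From \cite{pz11,pz13} the proof of the main result needs only
facts about Sturmian words, so it also gives a new proof of the
sufficiency part of the theorem of \cite{pz11}.

Section 2 fixes the terminology. In Section 3 we show that long prefixes
inherit the returns of short ones, and we explain how returns are
computed. The results are stated in Section 4. Section 5 describes the
abelian returns in the exceptional words, and Section 6 shows that there
are no other exceptions. Non-recurrent words are treated in Section 7.

\section{Preliminaries}

Let $w=w_0w_1\cdots$ be an infinite word over a finite alphabet $\Sigma$,
all letters of which occur in $w$. We call $w$ \emph{aperiodic} if it is
not ultimately periodic, and \emph{recurrent} if every factor occurs
infinitely often. A \emph{block} is a maximal run of one letter, and a
letter is \emph{isolated} if all its blocks have length one.

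The \emph{Parikh vector} of a finite word lists the numbers of
occurrences of the letters. Over $\{0,1\}$ we write it as $(N,q)$, for
$N$ zeros and $q$ ones. Words with the same Parikh vector form an
\emph{abelian class}. Let $t<t'$ be two consecutive positions at which a
word from the class of $u$ starts in $w$. Then $w_t\cdots w_{t'-1}$ is a
\emph{semi-abelian return} to $u$, and its Parikh vector is an
\emph{abelian return} to $u$. This makes sense in any infinite word; a
class that occurs only once has no returns.

\medskip
\noindent\textbf{Example.} In $0110110011\cdots$ the class of $011$
occurs at the positions $0,1,2,3,4,7,\dots$ These occurrences give the
semi-abelian returns $0$, $1$, $110$ and the abelian returns $(1,0)$,
$(0,1)$, $(1,2)$.
\medskip

We use the following standard facts \cite[Chapter~2]{lothaire}. A binary
word is \emph{balanced} if the numbers of $1$'s in two factors of equal
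length differ by at most one. Sturmian words are the aperiodic balanced
words. The morphisms $0\mapsto0^l1$, $1\mapsto0^{l+1}1$ preserve Sturmian
words. Let $x=x_1x_2\cdots$ be Sturmian and put $h_q=x_1+\dots+x_q$. The
\emph{slope} $\kappa=\lim h_q/q$ is irrational. The \emph{intercept} is
$\rho=\sup_{q\ge0}(h_q-q\kappa)\in[0,1]$, and either
$h_q=\lfloor q\kappa+\rho\rfloor$ for all $q$, or
$h_q=\lceil q\kappa+\rho\rceil-1$ for all $q$. The words of slope
$\kappa$ with intercepts $\kappa$, $0$, $1$ are the characteristic word
$\chi$ and the words $0\chi$, $1\chi$. If $0x$ is Sturmian, then
$\rho\ge\kappa$.

The factors of $x$ of length $q\ge1$ form two classes. The \emph{poor}
one has $\lfloor q\kappa\rfloor$ ones and frequency $1-\{q\kappa\}$; the
\emph{rich} one has one more $1$ and frequency $\{q\kappa\}$. The largest
frequency of a single factor of length $q$ tends to zero as $q$ grows. A
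factor is \emph{singular} if no other factor lies in its class.

\begin{theorem}[\cite{pz11,pz13}]\label{pz}
In a Sturmian word every factor has two or three abelian returns, and two
or three semi-abelian returns. It has two abelian returns if and only if
it is singular. Conversely, an aperiodic recurrent word in which every
factor has two or three abelian returns is Sturmian.
\end{theorem}

\section{Abelian returns and recurrence}

Let $w$ be aperiodic and recurrent. Choose positions $n_1<n_2<\cdots$ at
which longer and longer prefixes of $w$ occur again. After passing to a
subsequence, the shifts of $w$ by $n_\nu$ converge to a two-sided word
$\hat w$. It extends $w$ and has the same factors as $w$.

Draw $\hat w$ as a lattice path $\Gamma=\{S(t):t\in\mathbb Z\}$, where
$S(0)=0$ and $S(t+1)-S(t)$ is the Parikh vector of the letter $\hat w_t$.
For a vector $Q$ put
\[
O(Q)=\Gamma\cap(\Gamma-Q),
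\]
and let $\Ret(Q)$ be the set of differences of consecutive points of
$O(Q)$. If $Q$ is the Parikh vector of a factor, then $\Ret(Q)$ is its
set of abelian returns in $w$. Clearly $\Ret(-Q)=\Ret(Q)$. Cutting a word
and its shift at such common points is the idea behind the balanced pair
algorithm, see for instance \cite{martensen}.

We call $Q$ \emph{tame} if $O(Q)$ is unbounded in both directions and
$|\Ret(Q)|\le3$. Put $P_\nu=S(n_\nu)$. The paths $\Gamma-P_\nu$ and
$\Gamma$ are different, but they agree on longer and longer segments
around the origin.

\begin{lemma}\label{inherit}
Let $Q\in\Gamma$ and $R\in\Ret(Q)$. For all large $\nu$, the vector
$P_\nu+Q$ is the Parikh vector of a prefix of $w$, and
$R\in\Ret(P_\nu+Q)$.
\end{lemma}

\begin{proof}
If $Q=S(t)$, then $P_\nu+Q=S(n_\nu+t)$ for large $\nu$. Let $z$ and $z+R$
be consecutive points of $O(Q)$. For large $\nu$ the path $\Gamma-P_\nu$
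agrees with $\Gamma$ from $z+Q$ to $z+R+Q$. Hence $\Gamma-P_\nu-Q$ agrees
with $\Gamma-Q$ from $z$ to $z+R$, and these two points are consecutive
in $O(P_\nu+Q)$.
\end{proof}

\begin{lemma}\label{tame}
Suppose that all but finitely many prefixes of $w$ have at most three
abelian returns. Then every point of $\Gamma$ is tame, $w$ is binary, and
its blocks have bounded length.
\end{lemma}

\begin{proof}
Let $Q\in\Gamma$. Lemma~\ref{inherit} gives $|\Ret(Q)|\le3$. If $Q\ne0$,
then $Q$ or $-Q$ is the vector of a factor. Its class occurs in $w$
infinitely often and has finitely many returns, so it occurs in every
sufficiently long factor. Thus $Q$ is tame. A class containing two
different letters bounds the lengths of blocks.

The last step is that of \cite[Lemma~1]{pz11}. For large $\nu$ every
letter is a return of $P_\nu$, by Lemma~\ref{inherit} with $Q=0$. Since
$O(P_\nu)\ne\Gamma$, there is a further return. Hence $|\Sigma|+1\le3$.
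\end{proof}

Now let $w$ be binary with bounded blocks. Draw $0$ horizontally and $1$
vertically. The points of $\Gamma$ at height $j$ form \emph{row} $j$, and
their abscissas fill an interval $[p_j,p_{j+1}]$ of integers. The
vertical edge from row $j-1$ to row $j$ is \emph{edge} $j$. The numbers
$g_j=p_{j+1}-p_j\ge0$ are the \emph{gaps}, and $\mu$ denotes the smallest
gap. The distances from the origin to the two ends of row $0$ are
\[
c=p_1,\qquad d=-p_0,\qquad\text{so that } g_0=c+d .
\]

Let $Q=(N,q)$. Row $j$ of $\Gamma-Q$ is $[p'_j,p'_{j+1}]$, where
$p'_j=p_{j+q}-N$. We call $u_j=p'_j-p_j$ the \emph{displacement} of edge
$j$. We say that row $j$ \emph{meets} if the two intervals at height $j$
intersect. For $q=0$ and $N\ge0$ this means $g_j\ge N$. For $q\ge1$ we
have $u_j=g_j+\dots+g_{j+q-1}-N$, and row $j$ meets if and only if
\begin{equation}\label{meet}
g_{j+1}+\dots+g_{j+q-1}\ \le\ N\ \le\ g_j+\dots+g_{j+q}.
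\end{equation}
If $i-1$ and $i+r$ are consecutive meeting rows, then the return between
them is
\begin{equation}\label{return}
\bigl(\max(p_{i+r},p'_{i+r})-\min(p_i,p'_i),\ r+1\bigr).
\end{equation}
We say that this return \emph{crosses} the edges $i,\dots,i+r$. If $Q$ is
tame, every edge is crossed by a return.

\begin{lemma}\label{rows}
\begin{itemize}
\item[\rm(a)] The only possible return without a $1$ is $(1,0)$. It is a
return if and only if two intervals at the same height share two points.
For $q\ge1$ this means that for some $j$ we have $g_j,g_{j+q}>0$ and both
inequalities in \eqref{meet} are strict.
\item[\rm(b)] If rows $j-1$ and $j$ meet, then edge $j$ is crossed by
$(|u_j|,1)$. This is the case whenever $|u_j|\le\mu$. If one of these
rows does not meet, a return crossing edge $j$ has at least two $1$'s.
\item[\rm(c)] If $(z,r+1)$ crosses edge $j$, then $z\ge|u_j|+r\mu$.
\end{itemize}
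\end{lemma}

\begin{proof}
Part (a) is immediate. Parts (b) and (c) follow from \eqref{return},
because all rows of both paths have length at least $\mu$.
\end{proof}

\section{Characterization of Sturmian words by prefixes}

For a finite word $K$, integers $c\ge0$ and $l,a\ge1$, and a Sturmian
word $x=x_1x_2\cdots$ of slope $\kappa$ and intercept $\rho$, put
\[
W_K(c,l,a,x)=0^c\,K\,0^{l+ax_1}\,K\,0^{l+ax_2}\,K\cdots .
\]
The following table defines two conditions, (A) and (B), on the
parameters.
\begin{center}
\begin{tabular}{c|c|c}
intercept & condition (A) & condition (B)\\ \hline
$\rho=0$ & $a\le c\le l$ & $2c\in\{l+a,\ l+2a\}$\\
$0<\rho<\kappa$ & $a\le c\le l$ & $2c=l+a$\\
$\rho=\kappa$ & $a\le c\le l$ & $2c\in\{l,\ l+a\}$\\
$\kappa<\rho<1$ & $a\le c\le l-a$ & $2c=l$\\
$\rho=1$ & $0\le c\le l-a$ & $2c\in\{l-a,\ l\}$
\end{tabular}
\end{center}
A word is of \emph{type I} if, up to renaming the letters, it is
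$W_1(c,l,a,x)$ with $a\ge2$ and (A). It is of \emph{type II} if, up to
renaming the letters, it is $W_{11}(c,l,a,x)$ with (A) and (B). Since
$c\le l$, such a word is a suffix of a morphic image of a Sturmian word,
and so it is recurrent. Its letter frequencies are irrational, so it is
aperiodic. It is not Sturmian, since it contains $10^l1$ and $0^{l+2}$ in
type I, and $11$ and $00$ in type II.

Our main result is the following.

\begin{theorem}\label{main}
For an aperiodic recurrent word $w$ over any finite alphabet, the
following are equivalent:
\begin{itemize}
\item[\rm(1)] every prefix of $w$ has two or three abelian returns;
\item[\rm(2)] all but finitely many prefixes of $w$ have at most three
abelian returns;
\item[\rm(3)] $w$ is Sturmian, or of type I, or of type II.
\end{itemize}
\end{theorem}

Clearly (1) implies (2). We prove that (3) implies (1) in Section 5, and
that (2) implies (3) in Section 6.

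\medskip
\noindent\textbf{Example.} The Fibonacci word $f=01001010\cdots$ has
$\rho=\kappa$. Hence every prefix of each of the non-Sturmian words
\begin{align*}
W_1(2,2,2,f)&=00\,1\,00\,1\,0000\,1\,00\,1\,00\,1\,0000\,1\cdots,\\
W_{11}(1,1,1,f)&=0\,11\,0\,11\,00\,11\,0\,11\,0\,11\,00\,11\cdots
\end{align*}
has two or three abelian returns.

\begin{corollary}\label{two}
Let $w$ be aperiodic and recurrent, and let $0<t<t'$ be any two positions
with $w_{t-1}\ne w_t$ and $w_{t'-1}\ne w_{t'}$. Then $w$ is Sturmian if
and only if all but finitely many of the factors starting at $t$ or at
$t'$ have at most three abelian returns. One such position does not
suffice.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem~\ref{pz}. Suppose that the condition
holds and $w$ is not Sturmian. The suffix starting at $t$ has the same
factors as $w$, so by Theorem~\ref{main} it is $W_K(c,l,a,x)$ with
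$K\in\{1,11\}$ and (A). The naming of the letters and the parameters
$K,l,a,\kappa$ are determined by the factors of $w$.

Either $c=0$, or $0^c$ is a whole block of $w$. In the first case (A)
forces $x=1\chi$. In the second case $c\in\{l,l+a\}$, so (A) forces $c=l$
and $\rho\le\kappa$. Then $0x$ is Sturmian, so $\rho=\kappa$ and
$x=\chi$. Thus the blocks of $0$'s beginning at or after $t$ are coded by
$1\chi$ in the first case and by $0\chi$ in the second.

The same holds for $t'$. As $\chi$ is not a proper suffix of itself, the
two lists of blocks begin with the same block, and we are in the same
case for $t$ and $t'$. Hence $t=t'$, a contradiction.

For the last assertion take $w=1\,W_1(2,2,2,f)$ and $t=1$. This word is
recurrent because $0f$ is Sturmian.
\end{proof}

\begin{corollary}\label{semi}
In an aperiodic recurrent word, all but finitely many prefixes have at
most three semi-abelian returns if and only if the word is Sturmian or of
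type I.
\end{corollary}

This is proved at the end of Section 5. If all factors are tested,
recurrence is not needed:

\begin{theorem}\label{norec}
An aperiodic infinite word over any finite alphabet is Sturmian if and
only if each of its factors has two or three abelian returns. It is
enough that each factor has at least one and at most three.
\end{theorem}

\noindent\textbf{Remark.} Aperiodicity is needed in Theorem~\ref{main}:
every prefix of $(010)^\omega$ has exactly two abelian returns. The words
``at least one'' are needed in Theorem~\ref{norec}, as the word $2f$
shows. We do not know whether recurrence can be dropped in the
equivalence of (1) and (3), or aperiodicity in the first statement of
Theorem~\ref{norec}.

\section{The structure of abelian returns of the exceptional words}

In this section $w=W_K(c,l,a,x)$ is recurrent, and $K=(10^e)^k1$ with
$k\ge0$ and $0\le e<l$. In $\hat w$, let $G_i=l+ax_i$ be the length of
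the block that follows the $i$-th copy of $K$, for $i\in\mathbb Z$. Put
\[
T_q(i)=G_i+\dots+G_{i+q-1},\qquad m_q=ql+a\lfloor q\kappa\rfloor,\qquad
N_q=c+T_q(1).
\]
We have $T_0=0$. For $q\ge1$, the sum $T_q(i)$ equals $m_q$ or $m_q+a$,
according as $x_i\cdots x_{i+q-1}$ is poor or rich. Since $c\le G_0$, we
always have $m_q\le N_q\le m_{q+1}+a$.

\begin{lemma}\label{AB}
Condition {\rm(A)} is equivalent to
\begin{equation}\label{star}
T_q(i)\le N_q\le T_{q+1}(i)\qquad\text{for all } q\ge0 \text{ and all } i.
\end{equation}
If it fails, then $N_q<m_q+a$ or $N_q>m_{q+1}$ for some $q\ge1$ such that
all factors of $x$ of lengths $q$ and $q+1$ have three abelian returns.
Condition {\rm(B)} is equivalent to
\begin{equation}\label{starstar}
2N_q-m_q-m_{q+1}\in\{0,a,2a\}\qquad\text{for all } q\ge1.
\end{equation}
\end{lemma}

\begin{proof}
For $q\ge1$ write $N_q=c+m_q+a\varepsilon$ and $m_{q+1}=m_q+l+a\eta$. Then
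\eqref{star} and \eqref{starstar} read
\[
a(1-\varepsilon)\le c\le l+a(\eta-\varepsilon),\qquad
2c-l+a(2\varepsilon-\eta)\in\{0,a,2a\}.
\]
Here $\eta=1$ if $\{q\kappa\}>1-\kappa$, and $\eta=0$ otherwise. Also
$\varepsilon=1$ if $\{q\kappa\}>1-\rho$, and $\varepsilon=0$ if
$\{q\kappa\}<1-\rho$. In the five lines of the table, the pair
$\varepsilon\eta$ therefore takes exactly the values
\[
\{00,01\},\quad\{00,01,11\},\quad\{00,11\},\quad\{00,10,11\},\quad\{10,11\}.
\]
(The equality $\{q\kappa\}=1-\rho$ is impossible for
$\rho\in\{0,\kappa,1\}$, and otherwise it gives no new pair.)
Substituting these values gives (A) and (B). The case $q=0$ of
\eqref{star} is $0\le c\le l$, which follows from (A).

Each listed pair occurs for all $q$ with $\{q\kappa\}$ in some
nondegenerate closed interval avoiding $0$, $1-\kappa$ and $1$. For these
$q$ the classes of lengths $q$ and $q+1$ have frequencies bounded away
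from zero. So for large such $q$ they contain no singular factor, and
Theorem~\ref{pz} applies.
\end{proof}

\begin{proposition}\label{typeI}
Let $K=1$. If {\rm(A)} holds, then every prefix of $w$ has at most three
semi-abelian returns. Conversely, if $2\le a\le l$ and every prefix has
at most three abelian returns, then {\rm(A)} holds.
\end{proposition}

\begin{proof}
The prefixes have the vectors $(N,q)$ with $N_{q-1}\le N\le N_q$, where
$N_{-1}=0$. Assume (A). By \eqref{meet} and \eqref{star} all rows meet.
The displacement $u=T_q(j)-N$ takes at most two values. The semi-abelian
return across an edge is $10^u$ if $u\ge0$, and $0^{-u}1$ if $u<0$. The
only other possible return is the letter $0$.

Now let $2\le a\le l$, suppose that (A) fails, and take $q$ from
Lemma~\ref{AB}.

\smallskip
\noindent\textbf{Case 1:} $N_q<m_q+a$. Put $N=\max(N_q,m_q+1)=m_q+b$, so
that $1\le b<a$. Then $(N,q+1)$ is the vector of a prefix. By
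\eqref{meet}, row $j$ meets if and only if $T_q(j+1)=m_q$, and then the
intersection is $[p_{j+1}-b,p_{j+1}]$. So the returns are $(1,0)$ and the
vectors $(p_{i'}-p_i-b,\,i'-i)$, where $i<i'$ are consecutive occurrences
in $x$ of the poor class of length $q$. Such a vector determines the
Parikh vector of $x_i\cdots x_{i'-1}$. Hence there are $1+3$ returns.

\smallskip
\noindent\textbf{Case 2:} $N_q>m_{q+1}$. Since
$N_{q-1}\le N_q-l\le m_{q+1}$, the vector $(m_{q+1}+1,q)$ belongs to a
prefix. Row $j$ meets if and only if $T_{q+1}(j)=m_{q+1}+a$, and then the
intersection is $[p_j,p_j+a-1]$. As before there are $1+3$ returns, now
coming from the rich class of length $q+1$.
\end{proof}

\begin{proposition}\label{typeII}
Let $k\ge1$. Suppose that {\rm(A)} holds, or that $e=0$ and $a=1$. Then
every prefix of $w$ has at most three abelian returns if and only if
$K=11$ and both {\rm(A)} and {\rm(B)} hold.
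\end{proposition}

\begin{proof}
For $1\le r\le k+1$, denote by $(i,r)$ the $r$-th vertical edge of the
$i$-th copy of $K$, and also the row that follows this edge. Let $q\ge0$,
$0\le b\le e$ and $N=N_q+b$. Then
\[
Q=\bigl(N+keq,\ (k+1)q+1\bigr)
\]
is the vector of a prefix. Adding up gaps, we find that the displacement
of edge $(i,r)$ is
\begin{equation}\label{disp}
T_q(i)+e-N\quad(r\le k),\qquad\quad T_{q+1}(i)-N\quad(r=k+1).
\end{equation}
Condition \eqref{meet} for row $(i,r)$ becomes
\begin{equation}\label{meetK}
\begin{aligned}
T_q(i)&\le N\le T_q(i)+2e &&(r<k),\\
T_q(i)&\le N\le T_{q+1}(i)+e &&(r=k),\\
T_q(i+1)&\le N\le T_{q+1}(i)+e &&(r=k+1).
\end{aligned}
\end{equation}

\noindent\textbf{Case 1:} (A) fails. Then $e=0$ and $a=1$. For $q$ as in
Lemma~\ref{AB} we have $N=m_q$ or $N=m_{q+1}+1$. If $N=m_q$, then by
\eqref{disp} and \eqref{meetK} the set $O(Q)$ consists of the endpoints
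of the edges $(i,1),\dots,(i,k)$, for those $i$ with $T_q(i)=m_q$. If
$N=m_{q+1}+1$, it consists of the endpoints of the edges $(i,k+1)$, for
those $i$ with $T_{q+1}(i)=m_{q+1}+1$. In both cases $Q$ has the return
$(0,1)$, and three more returns coming from those of the corresponding
class of $x$.

\smallskip
\noindent\textbf{Case 2:} (A) holds and $K\ne11$. By \eqref{star}, all
rows $(i,k)$ and $(i,k+1)$ meet. An edge with displacement $u$ is
therefore crossed by $(|u|,1)$, with one exception: if $k\ge2$, $r\le k$
and $u<-e$, it is crossed by $(|u|+(k-1)e,\,k)$. So two different
displacements give the same return only if they are opposite and this
return has a single $1$.

Choose $q\ge1$ with $m_{q+1}=m_q+l+a$. As $e<l$, the displacements
\eqref{disp} take four distinct values. Let $e=0$, so that $k\ge2$. The
values for $r=k+1$ are nonnegative, and a negative value gives a return
with $k$ ones. Hence there are four returns.

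Let $e\ge1$. Then $(1,0)$ is a return for both $b=0$ and $b=1$. Indeed,
the inequalities for row $(i,k)$ are strict if $b=0$ and $T_q(i)=m_q$,
and also if $b=1$ and $T_{q+1}(i)=m_{q+1}+a$. To have at most three
returns, the four displacements must then form two opposite pairs. Their
sum cannot vanish for both values of $b$.

\smallskip
\noindent\textbf{Case 3:} (A) holds and $K=11$. For $Q=(N_q,2q+1)$ all
rows meet, each in a single point. The returns are the vectors $(z,1)$
with $z=N_q-T_q(i)$ or $z=T_{q+1}(i)-N_q$. For $q=0$ there are at most
three. For $q\ge1$ there are at most three exactly when the sets
\[
\{N_q-m_q,\ N_q-m_q-a\}\quad\text{and}\quad
\{m_{q+1}-N_q,\ m_{q+1}+a-N_q\}
\]
intersect. This is \eqref{starstar}, that is, (B).

The remaining prefixes have the vectors $(N,2q)$ with
$N_{q-1}\le N\le N_q$. All rows of even height meet, as in
Proposition~\ref{typeI}. Both edges of the $i$-th copy of $11$ have the
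displacement $u=T_q(i)-N$. They are crossed by $(|u|,2)$ if $u\ne0$, and
by $(0,1)$ if $u=0$. Together with $(1,0)$ this gives at most three
returns.
\end{proof}

In a recurrent word, a factor with a single abelian return forces
rational letter frequencies. So Theorem~\ref{pz} and the two propositions
show that (3) implies (1) in Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{semi}]
By Theorems~\ref{pz} and \ref{main} and Proposition~\ref{typeI}, we only
have to exclude type II. There are infinitely many $q$ with
$m_{q+1}=m_q+l+a$. For each of them the prefix with vector $(N_q,2q+1)$
has four distinct displacements, and all rows meet. The corresponding
words $10^u$ or $0^{-u}1$ are four distinct semi-abelian returns.
\end{proof}

\section{Proof of Theorem \ref{main}: the classification}

Let $w$ satisfy (2). By Lemma~\ref{tame}, $w$ is binary and all points of
$\Gamma$ are tame. By Lemma~\ref{inherit} we can fix $P=P_\nu$ such that
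$\Gamma-P$ and $\Gamma$ share the edges at the origin, and
\begin{equation}\label{P}
P+Q\text{ is tame and }\Ret(Q)\subseteq\Ret(P+Q)
\end{equation}
for all $Q\in\Gamma$ in the rows and columns $-1,0,1$. In particular, if
such a $Q$ has three returns, then $P+Q$ has no others.

Let $v_j$ be the displacements for $P$, and let $V$ be the set of their
values. Then $0\in V$ and $V\ne\{0\}$. The displacements for $P+(N,0)$
are $v_j-N$.

Lemmas \ref{short}--\ref{balanced} use only these facts and the fact that
$\hat w$ is not periodic. So in their proofs we may exchange the letters.
We may also \emph{reflect}, that is, replace $\Gamma,P$ by $-\Gamma,-P$.
This reverses $\hat w$, exchanges $c$ and $d$, and replaces $V$ by $-V$.

We first record the returns of $(i,0)$ for $1\le i\le c$, assuming that
every gap is either equal to $\mu$ or at least $i$, and that $\mu<i$. The
meeting rows are those whose gap exceeds $\mu$. By \eqref{return}, the
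returns containing a $1$ are
\begin{equation}\label{level}
(i+r\mu,\ r+1),
\end{equation}
where $r\ge0$ runs over the numbers of gaps $\mu$ lying between two
consecutive larger gaps. We call these numbers the \emph{run lengths}. In
addition, $(1,0)$ is a return if some gap exceeds $i$.

\begin{lemma}\label{short}
Suppose that some gap is at least $\mu+2$ and that there are two
different run lengths. If $c>\mu$, then $V=\{0,2\mu+2\}$. If $d>\mu$,
then $V=\{0,-2\mu-2\}$.
\end{lemma}

\begin{proof}
Let $c>\mu$ and put $i=\mu+1$. The vector $(i,0)$ has three returns. So
for $P+(i,0)$ every edge $j$ is crossed by a return of the form
\eqref{level}. Lemma~\ref{rows}(c) gives $|v_j-i|\le i$.
Lemma~\ref{rows}(b) gives $|v_j-i|=i$ if $r=0$, and $|v_j-i|>\mu$ if
$r\ge1$. Thus $v_j\in\{0,2i\}$. The second statement follows by
reflection.
\end{proof}

If both $c$ and $d$ exceed $\mu$, then $g_0\ge\mu+2$, and the two
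conclusions are incompatible. So in this case there is only one run
length $k$, and $k\ge1$. Therefore
\begin{equation}\label{clusters}
c,d>\mu\ \Longrightarrow\ w=0^cK0^{G_1}K0^{G_2}\cdots,\quad
K=(10^\mu)^k1,\quad\text{all }G_i>\mu .
\end{equation}

\begin{lemma}\label{blocks}
The letters can be named so that all blocks of $1$'s have the same length
and the origin is not interior to such a block.
\end{lemma}

\begin{proof}
This is clear if a letter is isolated. So let $00$ and $11$ be factors;
then $\mu=0$ under either naming. If the origin is interior to a block,
call its letter $0$ and apply \eqref{clusters}.

Otherwise we may assume that $\hat w_{-1}=1$ and $\hat w_0=0$, and it
suffices to show that for one of the letters all blocks have the same
length. Suppose not. Apply Lemma~\ref{short} twice, the second time with
the letters exchanged. We find that each vertical edge of $\Gamma-P$
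coincides with the edge of $\Gamma$ at the same height, or lies two units
to its right. Likewise each horizontal edge coincides with the edge of
$\Gamma$ in the same column, or lies two units below it. Hence, wherever
the paths separate, they enclose a $2\times2$ square: $\Gamma$ reads
$1100$ and $\Gamma-P$ reads $0011$.

Some such square is adjacent to a common edge, so $000$ or $111$ is a
factor. Reflecting and exchanging the letters if necessary, we assume
that $000$ is a factor.

The returns of $-(0,1)\in\Gamma$ are the vectors $(g,1)$, where $g$ is a
gap. So there are exactly three gap values, namely $0$ and two positive
ones. Inside a square the vector $P-(0,1)$ has the return $(2,1)$. By
\eqref{P}, the positive gaps are therefore $2$ and some $L\ge3$.

In particular $c=g_0\ge2$. By \eqref{level}, the vector $(2,0)$ has three
returns, each containing a $0$. But $P+(2,0)$ has displacement $0$ at an
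edge with $v_j=2$, and so it has the return $(0,1)$. This contradicts
\eqref{P}.
\end{proof}

\begin{lemma}\label{twogaps}
Let $\mu\ge1$ and $\min(c,d)\le\mu$. Then the gaps take exactly two
values, $l=\mu$ and $l+a$. If $a\ge2$, then $a\le\max(c,d)\le l$.
\end{lemma}

\begin{proof}
Put $l=\mu$. Whenever $c\le l$, put $N=\max(c,1)$. Then $(N,1)\in\Gamma$,
and all inequalities \eqref{meet} are strict. So
\begin{equation}\label{N1}
\Ret((N,1))=\{(1,0)\}\cup\{(g-N,1): g\text{ is a gap}\}.
\end{equation}
This applies to $\Gamma$ or to its reflection, so there are at most two
gap values. There are two because $\hat w$ is not periodic.

Let $a\ge2$. We have $v_{j+1}-v_j\in\{0,\pm a\}$, so after a reflection
we may assume that $a\in V$.

Suppose that $c>l$. Then $d\le l$ and $g_0=l+a$, so $c\ge a$. Put
$i=\max(a,l+1)$; then $l<i\le c$ and $i<l+a$. There are two different run
lengths because $\hat w$ is not periodic. By \eqref{level}, the vector
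$(i,0)$ has three returns, and those containing a $1$ have at least $i$
zeros. But $P+(i,0)$ has the displacement $a-i\in[-l,0]$, and so the
return $(i-a,1)$. This contradicts \eqref{P}.

Hence $c\le l$. By \eqref{N1} and \eqref{P}, no return of $P+(N,1)$ has
two $1$'s, so all rows meet. Row $j$ of $\Gamma-P-(N,1)$ begins at
$p_{j+1}+v_{j+1}-N$, so $v_{j+1}\le N$ for all $j$. Thus $2\le a\le N$,
which gives $a\le c$. Finally $d=g_0-c\le l$.
\end{proof}

\begin{lemma}\label{balanced}
Under the assumptions of Lemma~\ref{twogaps}, for every $q$ the sums of
$q$ consecutive gaps take at most two values.
\end{lemma}

\begin{proof}
Neighbouring sums differ by $0$ or $\pm a$. So if $q$ is the least
counterexample, there is an $m$ such that
\begin{equation}\label{unbal}
\begin{gathered}
\text{the sums of $q-1$ gaps take the values } m-l-a,\ m-l,\\
\text{the sums of $q$ gaps take the values } m-a,\ m,\ m+a.
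\end{gathered}
\end{equation}
Note that $a\le l$ by Lemma~\ref{twogaps}. We claim that
\begin{equation}\label{claim}
\text{if $|N-m|\le l$ and $(N,q)$ is tame, then }
N\in\{m-a/2,\ m,\ m+a/2\}.
\end{equation}

The left inequality in \eqref{meet} holds in every row. If
$g_j+\dots+g_{j+q-1}\ge m$, the right one holds in rows $j-1$ and $j$. So
$(|m-N|,1)$ and $(|m+a-N|,1)$ are returns. An edge with displacement
$m-a-N$ is crossed by $(|m-a-N|,1)$ or by a return with at least two
$1$'s. If $N\notin\{m,m\pm a/2\}$, these three returns are distinct.

Moreover $(1,0)$ is a return. If $N>m-l$, both inequalities \eqref{meet}
are strict in a row $j$ with $g_j+\dots+g_{j+q-1}=m+a$. If $N=m-l$, they
are strict in a row where the left side is $m-l-a$. This proves
\eqref{claim}.

Reflecting if necessary, let $c\ge d$. Then $c\ge a$. Row $q$ of $\Gamma$
has at least $l+1$ points, all of them tame, and it begins at
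\[
p_q\in\{c+m-l-a,\ c+m-l\}.
\]
If $a=1$, then $c\le l+1$ and $m-l\le p_q\le m+1$. So $N=p_q$ or
$N=p_q+1$ contradicts \eqref{claim}. If $a\ge2$, then $c\le l$ and
$m-l\le p_q\le m$. So \eqref{claim} applies to all of $p_q,\dots,p_q+l$.
This forces $l=a=2$ and $p_q=m-1$. But then $c=2$ and $p_q\in\{m-2,m\}$,
a contradiction.
\end{proof}

The next lemma reduces the remaining cases to the one just treated.

\begin{lemma}\label{collapse}
Let $w=0^cK0^{G_1}K0^{G_2}\cdots$, where $K=(10^e)^k1$, $k\ge1$ and all
$G_i>e\ge0$. Then $\bar w=0^c10^{G_1}10^{G_2}\cdots$ is aperiodic and
recurrent, and each of its prefixes has at most three abelian returns.
\end{lemma}

\begin{proof}
Aperiodicity and recurrence are inherited from $w$. Put
$\Lambda(N,q)=(N+keq,(k+1)q)$. If $Q$ is the vector of a prefix of
$\bar w$, then $\Lambda Q$ is the vector of a prefix of $w$.

The two intervals at height $(k+1)i$ for $\Lambda Q$ are a translate of
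the two intervals at height $i$ for $Q$. All edges of the $i$-th copy of
$K$ have the displacement $u_i$ of edge $i$ for $Q$. The rows inside this
copy meet if and only if $|u_i|\le e$, and in that case rows $i-1$ and
$i$ meet for $Q$.

Let $R$ be a return of $Q$ in $\bar w$. If $R=(1,0)$, or $R=(z,1)$ with
$z\le e$, then $R$ is also a return of $\Lambda Q$ in $w$. Otherwise
$\Lambda R$ is a return of $\Lambda Q$ by \eqref{return}, and it has at
least two $1$'s. This correspondence is injective.
\end{proof}

\begin{proposition}\label{isolated}
If $w$ satisfies {\rm(2)} and the letter $1$ is isolated, then
$w=W_1(c,l,a,x)$, where $a=1$ or {\rm(A)} holds.
\end{proposition}

\begin{proof}
We use induction on the number of gap values. Let $\min(c,d)\le\mu$. By
Lemmas~\ref{twogaps} and \ref{balanced}, $g_j=l+ax_j$ with $x$ balanced.
Since $w$ is aperiodic, $x$ is Sturmian. If $a\ge2$, then $a\le l$, and
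Proposition~\ref{typeI} gives (A).

Let $c,d>\mu$. Then $w$ has the form \eqref{clusters}. The word $\bar w$
of Lemma~\ref{collapse} has fewer gap values. By induction
$\bar w=W_1(c,l,a,x)$, where $l>\mu$, and $a=1$ or (A) holds. If $a=1$,
then (A) holds as well: since $c,d\ge1$,
\[
T_q(i)\le T_q(1)+c=N_q=T_{q+1}(0)-d\le T_{q+1}(i).
\]
Thus $w=W_K(c,l,a,x)$ with (A) and $e=\mu\ge1$. This contradicts
Proposition~\ref{typeII}.
\end{proof}

\begin{proof}[Proof that {\rm(2)} implies {\rm(3)}]
Name the letters as in Lemma~\ref{blocks}, and let $k+1$ be the length of
the blocks of $1$'s.

If $k=0$, apply Proposition~\ref{isolated}. For $a\ge2$ the word $w$ is
of type I. For $a=1$ it is recurrent and has a Sturmian suffix, so it is
Sturmian.

If $k\ge1$, apply Lemma~\ref{collapse} with $e=0$, and then
Proposition~\ref{isolated} to $\bar w$. We get $w=W_K(c,l,a,x)$ with
$K=1^{k+1}$, where $a=1$ or (A) holds. By Proposition~\ref{typeII}, $w$
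is of type II.
\end{proof}

\section{Proof of Theorem \ref{norec}: removing recurrence}

Necessity is contained in Theorem~\ref{pz}. Let $w$ be aperiodic, and let
each factor have at least one and at most three abelian returns.

\medskip
\noindent\textbf{Step 1: $w$ has a Sturmian suffix.} Choose a uniformly
recurrent word $y$ all of whose factors are factors of $w$. Arbitrarily
long factors of $y$ occur arbitrarily late in $w$. So a class that does
not occur in $y$ occurs only finitely often in $w$; otherwise it would
have arbitrarily long returns.

If $y$ had a period $n$, then from some position on all factors of $w$ of
length $n$ would lie in one class, and $w$ would be ultimately periodic.
So $y$ is aperiodic. Every return in $y$ is a return in $w$, so $y$ is
Sturmian by Corollary~\ref{two}.

Name the letters so that the gaps of $y$ are $l$ and $l+1$, with $l\ge1$.
The classes of $0^{l+2}$, of $10^g1$ for $g<l$, and of letters other than
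$0,1$ do not occur in $y$. Hence $w$ has a suffix
$10^{g_0}10^{g_1}\cdots$ with all $g_j\in\{l,l+1\}$.

Suppose that $(g_j)_{j\ge1}$ is not balanced. Take $q$ and $m$ for this
sequence as in \eqref{unbal}, with $a=1$. For the vector $(m-1,q)$,
condition \eqref{meet} holds for every $j\ge0$. Both inequalities are
strict when the left side is $m-l-1$. The displacements of the edges
$j\ge1$ take the values $0,1,2$. We obtain the four returns $(1,0)$,
$(0,1)$, $(1,1)$, $(2,1)$, a contradiction. So $(g_j)_{j\ge1}$ is
balanced and aperiodic. Therefore $w=us$ with $u$ finite and $s$
Sturmian.

\medskip
\noindent\textbf{Step 2: $w$ is Sturmian.} Let $\alpha$ be the slope of
$s$. Give the letter $0$ the weight $-\alpha$, the letter $1$ the weight
$1-\alpha$, and every other letter the weight $|u|+2$. Let $D(t)$ be the
total weight of the prefix of length $t$. The values $D(t)$ with
$t\ge|u|$ lie in a closed interval $I$ of length one, and every tail of
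this sequence is dense in $I$.

Suppose first that $w$ is binary and all values of $D$ lie in $I$. Then
the number of $1$'s in a factor of length $n\ge1$ differs from the
irrational number $n\alpha$ by at most one. So it takes at most two
values, and $w$ is balanced, hence Sturmian.

It remains to exclude the other cases. If $w$ is binary, then $D$ is
injective and some value lies outside $I$. Replacing $D,I$ by $-D,-I$ if
necessary, we may assume that it lies below $I$. If $w$ has another
letter, then $D$ is injective up to the first such letter and positive
after it, and $D(0)=0$ lies below $I$. In both cases there are $t_0<|u|$
and $\delta>0$ such that
\[
D(t)\ge D(t_0)+\delta\qquad\text{for all }t\ne t_0 .
\]
Choose $n\ge\max(|u|,1)$ with $D(t_0+n)>\max I-\delta$. If the class of
$w_{t_0}\cdots w_{t_0+n-1}$ occurred at a position $t\ne t_0$, we would
have
\[
D(t+n)=D(t)+D(t_0+n)-D(t_0)>\max I,
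\]
although $t+n\ge|u|$. So this class occurs only once and has no return.
This contradiction proves Theorem~\ref{norec}. \qed

\begin{thebibliography}{99}

\bibitem{durand} F. Durand, A characterization of substitutive sequences
using return words, \emph{Discrete Math.} 179 (1998), 89--101.

\bibitem{fp} G. Fici and S. Puzynina, Abelian combinatorics on words: a
survey, arXiv:2207.09937.

\bibitem{lothaire} M. Lothaire, \emph{Algebraic Combinatorics on Words},
Cambridge University Press, 2002.

\bibitem{martensen} B. F. Martensen, A generalized balanced pair
algorithm, arXiv:math/0309194.

\bibitem{mp} Z. Mas\'akov\'a and E. Pelantov\'a, Enumerating abelian
returns to prefixes of Sturmian words, arXiv:1303.0969.

\bibitem{pz11} S. Puzynina and L. Q. Zamboni, Abelian returns in Sturmian
words, in: WORDS 2011, \emph{EPTCS} 63 (2011), arXiv:1108.3635.

\bibitem{pz13} S. Puzynina and L. Q. Zamboni, Abelian returns in Sturmian
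words, \emph{J. Combin. Theory Ser. A} 120 (2013), 390--408.

\bibitem{rrs} N. Rampersad, M. Rigo and P. Salimov, A note on abelian
returns in rotation words, \emph{Theoret. Comput. Sci.} 528 (2014),
101--107.

\bibitem{rsv} M. Rigo, P. Salimov and E. Vandomme, Some properties of
abelian return words, \emph{J. Integer Seq.} 16 (2013), Article 13.2.5.

\bibitem{vuillon} L. Vuillon, A characterization of Sturmian words by
return words, \emph{European J. Combin.} 22 (2001), 263--275.

\end{thebibliography}

\end{document}
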